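# Subset Sum with small bins, without a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austrin, Kaski, Koivisto and Nederlof proved that Subset Sum can be solved in time $O^*(2^{(1/2-\varepsilon/4+3\varepsilon^2/4)n})$ if no sum is attained by more than $2^{(1/2-\varepsilon)n}$ subsets, where $0\le\varepsilon\le1/6$. We give a short, self-contained proof of the stronger bound $O^*(2^{(1/2-\varepsilon/4)n})$. It uses one algorithm, with no case distinction and no entropy estimates. The key fact is that the set $A$ of subset sums of any $m$ integers satisfies $|A-A|\le(3/2)^m|A|$.

## 1. Introduction

An instance of Subset Sum consists of positive integers $w_1,\dots,w_n,t$. A solution is a set $X\subseteq[n]$ with $w(X):=\sum_{i\in X}w_i=t$. Write
$$\Sigma(S)=\{w(X):X\subseteq S\},\qquad \beta=\max_c\,\bigl|\{X\subseteq[n]:w(X)=c\}\bigr|$$
for the set of subset sums of $S\subseteq[n]$ and for the *maximum bin size*.

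The notation $O^*$ hides factors polynomial in the input length. A Monte Carlo algorithm *solves* an instance if it never outputs a non-solution and, when a solution exists, outputs one with probability at least $2/3$.

The main theorem of *Dense Subset Sum may be the hardest* [1, Theorem 1.1] is the following. For $0\le\varepsilon\le1/6$, a Monte Carlo algorithm solves all instances with $\beta\le2^{(1/2-\varepsilon)n}$ in time $O^*(2^{(1/2-\varepsilon/4+3\varepsilon^2/4)n})$. We prove it without the quadratic term and for a wider range of $\varepsilon$.

**Theorem 1.** *There is a Monte Carlo algorithm that, for any $0\le\varepsilon\le2/9$, solves all instances with $\beta\le2^{(1/2-\varepsilon)n}$ in time $O^*(2^{(1/2-\varepsilon/4)n})$.*

### Previous work

Meet-in-the-middle solves every instance in time $O^*(2^{n/2})$ [4]. Howgrave-Graham and Joux [5] beat this bound on random instances with the *representation technique*: represent a solution in many ways, and search only one residue class. Nederlof's survey [8] explains the method under extra assumptions on the instance. For very small bins, time $O^*(2^{0.3399n}\beta^4)$ is known [2]. For $\beta=1$, Salas [11] gives a deterministic $O^*(2^{0.432838n})$ algorithm.

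Two recent preprints beat $2^{n/2}$ with no assumption on $\beta$. OpenAI [9] obtains $O(2^{0.49n})$ using Fourier estimation, and Li and Ye [6] obtain $O(2^{(1/2-1/450000)n})$ using depth-2 linear circuits. Both proofs are much longer than that of [1]. Neither result implies the theorem of [1], whose exponent is below $0.49$ for $0.047\le\varepsilon\le1/6$.

The proofs in [1], [6] and [9] all use a *dichotomy*. If a block of items has many distinct subset sums, representations are effective. If it has few, a second algorithm takes over.

### What is new

We use the framework of [5, 1]: filter modulo a random prime, and bound false matches using $\beta$. The representation is that of Li and Ye [6], who write a $0/1$ vector as a $0/1$ vector plus a $\{-1,0,1\}$ vector.

The new step is to list the distinct *values* of these vectors and to count them with Lemma 2. A block with few sums has proportionally few differences, so **every block works** and no dichotomy is needed. The lemma is elementary, but I have not seen it used for Subset Sum.

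The following parts of the proof in [1] are no longer needed:

- the search for a good block, and the second algorithm for when there is none;
- complementing the solution, and guessing how many of its items lie in the block and how they split;
- the entropy estimates and the rebalancing that depends on these guesses;
- the inner meet-in-the-middle step that generates the lists;
- the bit-length reduction and the second-moment argument.

Section 2 is the entire proof. Its only outside ingredient is Chebyshev's bound that the $j$-th prime is $O(j\log j)$. Section 3 is a supplement that gives short proofs of the other three theorems of [1].

## 2. Proof of Theorem 1

**Lemma 2.** *If $|M|=m$ and $A=\Sigma(M)$, then $|A-A|\le(3/2)^m|A|$.*

*Proof.* Let $S\subset\mathbb Z$ be finite, let $v\in\mathbb Z$, and put $U=S+\{0,v\}$. Both $U$ and $U-v$ contain $S$, and $|S|\ge|U|/2$. Hence
$$|S+\{-v,0,v\}|=|U\cup(U-v)|\le2|U|-|S|\le\tfrac32\,|S+\{0,v\}|.$$
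Now pass from $A=\sum_{i\in M}\{0,w_i\}$ to $A-A=\sum_{i\in M}\{-w_i,0,w_i\}$ by replacing one summand at a time. ∎

### The algorithm

Partition $[n]$ arbitrarily into $L,M,R$ with
$$|L|=\lfloor(\tfrac12-\tfrac\varepsilon4)n\rfloor,\qquad |R|=\lfloor(\tfrac12-\varepsilon)n\rfloor,\qquad m:=|M|\le\tfrac54\varepsilon n+2.$$
Let $b$ be the bit length of $w([n])+t$. One *trial* consists of four steps.

1. Compute the sets $\Sigma(L)$, $\Sigma(R)$ and $A=\Sigma(M)$, storing one witness subset for each sum. Compute $D=A-A$ by enumerating the $3^m$ signed sums.
2. Choose $p$ uniformly among the first $2b|A|$ primes larger than $|A|$. Choose a uniform residue $r$ modulo $p$.
3. List
$$\mathcal L=\{(x,a)\in\Sigma(L)\times A:\ x+a\equiv r \pmod p\},$$
$$\mathcal R=\{(d,z)\in D\times\Sigma(R):\ d+z\equiv t-r \pmod p\}.$$
4. Go through all *matches*, meaning pairs $(x,a)\in\mathcal L$ and $(d,z)\in\mathcal R$ with $x+a+d+z=t$. If $a+d\in A$, output the union of the witnesses for $x$, $a+d$ and $z$.

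Any output is a solution, because the three witnesses lie in the disjoint sets $L,M,R$.

The primes in Step 2 are among the first $(2b+1)|A|$ primes. By Chebyshev's bound, the largest of them is $P=O^*(|A|)$, and a sieve finds them all in time $O^*(|A|)$.

### Success probability

Suppose a solution exists, so that $t=x+y+z$ with $x\in\Sigma(L)$, $y\in A$ and $z\in\Sigma(R)$. If $r\equiv x+a$ for *some* $a\in A$, then $(x,a)$ and $(y-a,z)$ form a match that passes the test in Step 4. So there are at least as many successful residues $r$ as there are residues of $A$ modulo $p$.

A nonzero difference of two elements of $A$ has fewer than $b$ prime factors. A fixed $a\in A$ is therefore congruent to another element of $A$ for fewer than $b|A|$ primes, which is half of the choices of $p$. Thus $A$ has at least $|A|/2$ distinct residues in expectation, and a trial succeeds with probability at least $|A|/(2P)$.

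### Running time

Steps 1 and 2 take time $O^*(2^{|L|}+2^{|R|}+3^m)$. Steps 3 and 4 use sorting and binary search, by residue and by exact sum respectively. They add polynomial time per list entry and per match.

There are at most $\beta|D|$ quadruples $(x,a,d,z)\in\Sigma(L)\times A\times D\times\Sigma(R)$ with sum $t$. Indeed, for fixed $d$, distinct triples $(x,a,z)$ give distinct subsets of $[n]$ with sum $t-d$.

Given $p$, each such quadruple is a match for exactly one $r$. Likewise, each candidate pair enters its list for exactly one $r$. Each of these events has probability $1/p<1/|A|$, so Lemma 2 gives
$$\mathbb E|\mathcal L|\le2^{|L|},\qquad \mathbb E|\mathcal R|\le(3/2)^m\,2^{|R|},\qquad \mathbb E[\#\text{matches}]\le(3/2)^m\beta .$$
The expected time of a trial is therefore
$$O^*\Bigl(2^{|L|}+(3/2)^m\bigl(2^{|R|}+\beta\bigr)+3^m\Bigr).$$

Since $3^5<2^8$, we have $(3/2)^m=O(2^{3\varepsilon n/4})$ and $3^m=O(2^{2\varepsilon n})$. Both $2^{|R|}$ and $\beta$ are at most $2^{(1/2-\varepsilon)n}$, and $2\varepsilon\le\frac12-\frac\varepsilon4$ because $\varepsilon\le\frac29$. So every term is $O(2^{(1/2-\varepsilon/4)n})$.

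Run $\lceil4P/|A|\rceil=O^*(1)$ independent trials, and abort if the total time exceeds six times the bound on its expectation. If a solution exists, all trials miss it with probability at most $e^{-2}<1/6$. By Markov's inequality, we abort with probability at most $1/6$. This proves Theorem 1. ∎

**Remark.** As in [1], the algorithm is given $\varepsilon$. If $\varepsilon$ is unknown, run all choices of $(|L|,|R|)$ in parallel without aborting. Give each choice enough trials to fail with probability at most $1/(3(n+1)^2)$, and return the answer of the first choice to finish. The same time bound then holds in expectation.

## 3. Supplement: the other theorems of [1]

Nothing in this section is needed for Theorem 1. For a vector $y$, let $|y|$ be its number of nonzero coordinates.

### Many sums and high density

In [1], the next theorem relies on a bound of Ordentlich and Shayevitz [10] for uniquely decodable code pairs. For our algorithm, concentration on the cube suffices. (Isoperimetry was applied to such code pairs in [3].)

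We use McDiarmid's inequality [7]. Suppose $f:\{0,1\}^N\to\mathbb R$ changes by at most $1$ when one bit is flipped. Then, for a uniform input and $s\ge0$, each of the events $f\ge\mathbb Ef+s$ and $f\le\mathbb Ef-s$ has probability at most $e^{-2s^2/N}$.

**Theorem 3** ([1, Theorem 1.5]). *A Monte Carlo algorithm solves all instances with $|\Sigma([n])|\ge2^{0.997n}$ in time $O^*(2^{0.49991n})$.*

*Proof.* Assume $n$ is large, and run the algorithm above with $\varepsilon=0.00036$, so that $m\le0.00045n+2$. Its analysis used $\beta$ only to bound the number of triples in $\Sigma(L)\times A\times\Sigma(R)$ with a given sum. It suffices to show that this number is at most $2^{|R|}$.

Suppose not. Fixing the most frequent middle entry gives an integer $c$ for which the family
$$I=\{U\subseteq R:\ w(U)\in c-\Sigma(L)\}$$
has more than $2^{|R|-m}$ members. Let $f$ be the Hamming distance from a subset of $R$ to $I$. As $|R|\le n/2$,
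$$2^{-m}<\Pr[f=0]\le e^{-4(\mathbb Ef)^2/n},$$
so $\mathbb Ef\le0.009n$. Hence $\Pr[f>0.032n]\le e^{-4(0.023)^2n}\le2^{-0.00305n}$. At most $2^{0.99695n}$ sets $X\subseteq[n]$ therefore have $f(X\cap R)>0.032n$.

For any other $X$, take $U\in I$ nearest to $X\cap R$ and write
$$w(X)=w(X\cap M)+\bigl[w(X\cap L)+w(U)\bigr]+\bigl[w(X\cap R)-w(U)\bigr].$$
The first term takes at most $2^m$ values. The second lies in $c+\Sigma(L)-\Sigma(L)$, so it takes at most $3^{n/2}$ values. The third equals $w\cdot y$ for some $y\in\{-1,0,1\}^R$ with $|y|\le0.032n$. The number of such $y$ is at most
$$\sum_{y\in\{-1,0,1\}^R}32^{\,0.032n-|y|}\le2^{0.16n}(17/16)^{n/2}.$$
The product of the three counts is at most $4\cdot2^{0.9967n}$. Thus $|\Sigma([n])|\le2^{0.99695n}+4\cdot2^{0.9967n}<2^{0.997n}$, a contradiction. ∎

The result in the title of [1] now follows by the same hashing step as there.

**Theorem 4** ([1, Theorem 1.6]). *Let $\eta>0$. If all instances of density $n/\log_2t\ge1.003$ can be solved in time $O^*(2^{(1/2-\eta)n})$, then a Monte Carlo algorithm solves all instances in time $O^*(2^{\max\{0.49991,\,1/2-\eta\}n})$.*

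*Proof.* First run the algorithm of Theorem 3. It remains to handle instances with $|\Sigma([n])|<2^{0.997n}$.

Choose $Q=2^{0.997n}\operatorname{poly}(n,b)$ so that $[1,Q]$ contains at least $2b\cdot2^{0.997n}$ primes, and sample one such prime $q$ by rejection sampling. With probability at least $1/2$, it divides no nonzero $s-t$ with $s\in\Sigma([n])$. In that case every solution modulo $q$ is a true solution.

Reduce the weights modulo $q$ into $\{1,\dots,q\}$. Run the assumed algorithm on each of the $n$ targets $t'\in[1,nq]$ congruent to $t$. Verify all outputs, and repeat a constant number of times.

Since $1.003\cdot0.997<1$, the reduced instances have density at least $1.003$ unless $n=O(1)$ or $b\ge2^{\Omega(n)}$. In those two cases brute force is polynomial in the input length. ∎

### Large bins

**Theorem 5.** *Subset Sum can be solved deterministically in time $O^*(5^{n/2}/\beta)$. For $\beta\ge2^{0.661n}$ this is $O^*(2^{0.49997n})$, which proves [1, Theorem 1.2].*

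The injection and the Cauchy–Schwarz step below come from [1]. One use of the AM–GM inequality replaces their typicality and entropy calculation.

*Proof.* Let $E(S)$ be the number of ordered pairs of subsets of $S$ with equal sums. We claim that
$$|\Sigma(S)|\cdot E(S)\le5^{|S|}.\tag{1}$$
Let $F\subseteq\{0,1\}^S$ contain one vector for each sum, and let $Y=\{y\in\{-1,0,1\}^S:w\cdot y=0\}$. Then $E(S)=2^{|S|}\sum_{y\in Y}2^{-|y|}$. The map $(x,y)\mapsto x+y$ is injective on $F\times Y$, because $w\cdot(x+y)$ determines $x$.

Let $g(z)$ count the coordinates of $z$ equal to $-1$ or $2$. For $x\in F$ and $y\in Y$ we have $g(x+y)+g(x-y)=|y|$. By AM–GM,
$$2^{-|y|}\le\tfrac12\bigl(4^{-g(x+y)}+4^{-g(x-y)}\bigr).$$
Sum over $F\times Y$, using $Y=-Y$ and injectivity:
$$|F|\sum_{y\in Y}2^{-|y|}\le\sum_{z\in\{-1,0,1,2\}^S}4^{-g(z)}=(5/2)^{|S|}.$$
This proves (1).

For any partition $[n]=S\cup T$, Cauchy–Schwarz gives $\beta^2\le E(S)E(T)$. By (1), $|\Sigma(S)|\,|\Sigma(T)|\le5^n/\beta^2$.

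Build $S$ and $T$ by adding each item to the side that currently has fewer distinct sums, maintaining both sorted lists of sums. An insertion multiplies a list's size by a factor between $1$ and $2$, so the two sizes stay within a factor $2$ of each other. Both lists therefore have size $O(5^{n/2}/\beta)$. Finish by searching them for a pair with sum $t$. ∎
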